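\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}
\title{Necessary and Sufficient Conditions for\\ Duality Symmetry of {\em p}-Form Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Siegel's action in $D=2(p+1)$ dimensions ({\em p} even) is known to reproduce
itself under dualization of the {\em p}-form. This result is extended to a
classification. An action which imposes chirality on a free {\em p}-form by
Lagrange multipliers and homogeneous constraints is self-dual if and only if
the constraints involve the anti-self-dual part of the field strength alone.
This holds in every such dimension, for local Lagrangians and for non-local
ones with finitely many momentum modes. In $D=6$ all Lorentz invariant
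polynomial Lagrangians that are self-dual are determined. Their interaction
depends on one chiral half of the field strength, and they are also the only
ones with a constant Hessian determinant. This rigidity depends on the
dimension: for every $D=2(p+1)\geq30$ a self-dual polynomial interaction that
couples the two halves is constructed.

\vskip 12pt
\noindent PACS number(s): 11.10.Kk

\newpage
\section{Introduction}
Chiral {\em p}-forms can be described by several kinds of action [1-4], and a
number of these are self-dual with respect to dualization of the {\em p}-form.
This was shown for the free Pasti-Sorokin-Tonin (PST) action in Ref.[5] and for
other models in Ref.[6]. Miao, M\"uller-Kirsten and Park [7] proved it for
Siegel's action in the $D=2(p+1)$ momentum frame (see also Ref.[8]). Their main
tool was the observation that the field strength and its dual variable have the
same anti-self-dual part. Non-linear chiral theories are now available in the
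PST form [9] and in formulations whose interaction is an arbitrary function of a
self-dual form [10], and the role of the form of the chirality constraint has
been studied in Ref.[11].

The results of Refs.[5-8] verify self-duality for given actions. Here we ask
which actions are self-dual. Some restriction is needed to make this question
sharp: in four dimensions, the Lagrangians that are self-dual under the Legendre
transformation are parametrized implicitly by a free even function [12]. We
consider the two classes suggested by Siegel's action, namely actions linear in
Lagrange multipliers and actions polynomial in the field strength. Write
$F=F^++F^-$ for the decomposition into self-dual and anti-self-dual parts, and
$V$ for the term added to the free action. We prove the following.

(a) Every $V$ that depends on $F$ only through $F^-$ gives a self-dual action,
even if it is non-local or non-polynomial. The non-linear PST actions are
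self-dual as well. Conversely, if $V$ imposes $F^-=0$ by Lagrange multipliers
and homogeneous constraints, self-duality forces $V$ to be independent of $F^+$.

(b) In $D=6$, a Lorentz invariant polynomial interaction $V(F)$ gives a
self-dual action if and only if it depends on $F^-$ alone or on $F^+$ alone.

(c) In no dimension $D=2(p+1)$ can a non-zero self-dual Lorentz invariant
polynomial interaction preserve parity. For every such $D\geq30$, however,
there is one that depends on both $F^+$ and $F^-$.

The first half of (a) is a short extension of the argument of Refs.[5-7]. The
main results are the converse in (a), the classification (b) and the
construction in (c), which to our knowledge are new. Statement (b) is related to
the Hessian conjecture [13], according to which a polynomial with constant
non-zero Hessian determinant has a polynomial Legendre transform. The conjecture
is true in at most three variables [14] and was recently disproved in five or
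more [15]. We shall find that it holds for Lorentz invariant deformations of the
free Lagrangian in the twenty components of a six-dimensional 3-form.

Sections 2, 3 and 4 treat (a), (b) and (c) in turn, and section 5 contains a
conclusion. Throughout, {\em p} is even, Lorentz invariance refers to the
connected Lorentz group, and
\begin{equation}
g_{\mu\nu}={\rm diag}(1,-1,\dots,-1),\qquad \epsilon^{01\cdots D-1}=1 .
\end{equation}

\section{Self-duality of chiral p-form actions in D=2(p+1) momentum frame}
For $(p+1)$-forms in momentum space we use the pairing
\begin{equation}
\la F,G\ra=\frac{1}{(p+1)!}\int d^Dk\,
F_{\mu_1\cdots\mu_{p+1}}(k)G^{\mu_1\cdots\mu_{p+1}}(-k).
\end{equation}
A local Lagrangian without derivatives of $F$ can be treated point by point, and
the same symbol then denotes the contraction at a point. The Hodge dual obeys
$*^2=1$ and $\la *F,G\ra=-\la F,*G\ra$. Hence the parts $F^\pm=\frac12(1\pm *)F$
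satisfy $\la F^\pm,G^\pm\ra=0$. The gradient is defined by
$\delta V=\la\nabla V,\delta F\ra$, so $V$ is independent of $F^+$ exactly when
$(\nabla V)^-=0$.

Consider the action
\begin{equation}
S[F]=-\tfrac12\la F,F\ra+V[F],\qquad F(k)=dA(k)\equiv-ik\wedge A(k),\label{S}
\end{equation}
where $V$ may contain auxiliary fields. To dualize $A$ one treats $F$ as
independent and passes to $S'=S[F]+\la G,F-dA\ra$. The equation of $A$ is solved
by $G=\pm{*dB}$; zero modes and fluxes are not considered. The equation of $F$ is
\begin{equation}
G=F-\nabla V[F].\label{GF}
\end{equation}
We take the solution that tends to $F=G$ for weak fields or small multipliers.
Eliminating $F$ gives
\begin{equation}
S^{dual}=\tfrac12\la G,G\ra+\tilde V[G],\qquad
\tilde V[G]=V[F]-\tfrac12\la F-G,F-G\ra,\label{dual}
\end{equation}
and stationarity in $F$ implies
\begin{equation}
F=G+\nabla\tilde V[G].\label{FG}
\end{equation}
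Since $\la G,G\ra=-\la dB,dB\ra$, the action is {\em self-dual} if
$\tilde V[G]=V[\pm{*G}]$ for one of the two signs. If there are Lagrange
multipliers, we also allow a linear redefinition of them.

We first give a sufficient condition. The form $\omega(F,H)=\la F,*H\ra$ is
antisymmetric and non-degenerate. Suppose that all forms are split as $F=e+b$
into two complementary subspaces on each of which $\omega$ vanishes, and that
\begin{equation}
S[F]=\omega(e,b)+U[b]\label{eb}
\end{equation}
with an arbitrary functional $U$. Put $G=*H$ with $H=dB=e'+b'$. Then
\begin{equation}
S'=\omega(e,b+b')+\omega(b,e')+U[b].
\end{equation}
The field $e$ enters linearly and imposes $b=-b'$, which leaves
$S^{dual}=\omega(e',b')+U[-b']=S[-H]$. Thus eq.(\ref{eb}) is self-dual.

The choice $e=F^+$, $b=F^-$ gives $\omega(e,b)=-\frac12\la F,F\ra$ and covers
every $V[F^-]$. This includes Siegel's action. It also includes the free PST
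action, whose direct treatment in momentum space was left open in Ref.[7],
because the dependence on auxiliary fields plays no role. A second choice is
$e=q\wedge\iota_qF$, where $q$ is the normalized gradient of the PST scalar.
Here $e\wedge e'=0$, and $b\wedge b'=0$ because it is a top form annihilated by
$\iota_q$. Up to an overall factor, eq.(\ref{eb}) then contains the non-linear
PST actions of Ref.[9] with any potential.

For the converse we need a property of twice continuously differentiable
functions $C$ on a finite-dimensional space of forms which satisfy
\begin{equation}
\la\nabla C,\nabla C\ra=0.\label{null}
\end{equation}
For polynomials it is familiar from the theory of self-inverting polynomials and
quasi-translations [16,17]. Put $\xi=\nabla C$. Differentiating eq.(\ref{null})
and using the symmetry of the Hessian, we get $\partial_\xi\xi=0$. The integral
curves of $\xi$ are therefore complete straight lines, and
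\begin{equation}
\xi(F+t\xi(F))=\xi(F),\qquad C(F+t\xi(F))=C(F)\label{lines}
\end{equation}
for all real $t$. For $V=C$, eq.(\ref{GF}) has the unique solution $F=G+\xi(G)$,
and eq.(\ref{dual}) shows that
\begin{equation}
\la\nabla V,\nabla V\ra=0\quad\Longrightarrow\quad\tilde V=V.\label{same}
\end{equation}

Now let
\begin{equation}
V=\lambda^aC_a(F).\label{mult}
\end{equation}
Here $F$ ranges either over the real forms at a point, or over the real forms on
a torus with momenta in a finite set of non-zero vectors closed under
$k\to-k$. In the second case the $C_a$ may couple the modes arbitrarily. We
assume that each $C_a$ is twice continuously differentiable and homogeneous of
some degree $d_a>0$, and that the equations $C_a=0$ together are equivalent to
$F^-=0$. Neither polynomiality nor covariance is assumed.

Stationarity gives $\partial\tilde V/\partial\lambda^a=C_a(F)$, and
eq.(\ref{GF}) gives $F=G+\lambda^b\nabla C_b(G)+o(\lambda)$. Hence
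\begin{equation}
\tilde V(G)=\lambda^aC_a(G)+\tfrac12\lambda^a\lambda^b
\la\nabla C_a(G),\nabla C_b(G)\ra+o(\lambda^2).\label{exp}
\end{equation}
If the action is self-dual, $\tilde V$ is linear in $\lambda$, so that
\begin{equation}
\la\nabla C_a,\nabla C_b\ra=0\quad\mbox{for all }a,b.\label{ab}
\end{equation}
By eq.(\ref{lines}) the integral curves of $\xi=\nabla C_a$ are straight lines,
and by eq.(\ref{ab}) {\em every} $C_b$ is constant along them. Homogeneity now
yields
\begin{equation}
C_b(\xi(F))=\lim_{t\to\infty}t^{-d_b}C_b(F+t\xi(F))
=\lim_{t\to\infty}t^{-d_b}C_b(F)=0.
\end{equation}
The form $\nabla C_a(F)$ thus satisfies all the constraints. It follows that
$(\nabla C_a)^-=0$, that is, $C_a$ is independent of $F^+$.

Therefore, {\em under the stated assumptions, the chiral p-form action given by
eqs.(\ref{S}) and (\ref{mult}) is self-dual if and only if all its constraints
are functions of $F^-$ alone.} By eq.(\ref{GF}) this is equivalent to
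$F^-=G^-$, so the relation used in Ref.[7] is necessary as well as sufficient.

If all $d_a$ equal one number $d\neq2$, the conclusion remains true when
non-linear field-independent redefinitions of $\lambda$ are allowed. Indeed,
$\tilde V$ must then have degree $d$ in $G$, whereas the second term of
eq.(\ref{exp}) has degree $2d-2$.

The criterion excludes covariant actions that do describe a chiral {\em p}-form.
Let $T^\pm_{\mu\nu}=F^\pm_{\mu\mu_1\cdots\mu_p}F_\nu^{\pm\,\mu_1\cdots\mu_p}$ and
\begin{equation}
V=\lambda^{\mu\nu\rho\sigma}\,T^-_{\mu\nu}
\left(T^+_{\rho\sigma}+T^-_{\rho\sigma}\right).\label{counter}
\end{equation}
Since $T^\pm_{00}$ is positive definite in $F^\pm$, the constraints are
equivalent to $F^-=0$. They vanish to second order there, so the equation of $A$
adds nothing. The field equations are those of Siegel's model, but the action is
not self-dual.

\section{Self-duality of polynomial 2-form actions in D=6}
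In this section and the next, $V(F)$ is a real Lorentz invariant polynomial
without terms of degree less than three, and there are no auxiliary fields. Put
$\ell=\frac12\la F,F\ra-V$, so that eq.(\ref{GF}) reads $G=\nabla\ell$. If the
action is self-dual, $\tilde V$ is a polynomial. If $\tilde V$ is a polynomial,
eqs.(\ref{GF}) and (\ref{FG}) are mutually inverse polynomial maps. Their
Jacobians are then polynomials with product one, and evaluation at $F=0$ gives
\begin{equation}
\det\frac{\partial G}{\partial F}=1.\label{hess}
\end{equation}
We now solve eq.(\ref{hess}) in $D=6$.

After complexification the Lorentz group acts through $SL(4,\mathbb C)$. The
forms $F^+$ and $F^-$ become symmetric $4\times4$ matrices $x$ and $y$, with
\begin{equation}
x\to gxg^T,\qquad y\to(g^T)^{-1}yg^{-1},\qquad \ell=\tr(xy)-V .
\end{equation}
The map $F\to G$ is equivariant and has components $x'=\partial\ell/\partial y$
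and $y'=\partial\ell/\partial x$. The diagonal pairs are the fixed points of the
diagonal sign matrices in $SL(4,\mathbb C)$, so they are mapped to diagonal
pairs. For diagonal entries $x_i,y_i$ define
\begin{equation}
u_i=x_iy_i,\qquad X=x_1x_2x_3x_4,\qquad Y=y_1y_2y_3y_4 .
\end{equation}
Repeated Latin indices are not summed in this section.

At a diagonal point, the generators with a single entry 1 in position $ij$ or
$ji$ change only the off-diagonal pair $(x_{ij},y_{ij})$. The changes are
$(x_j,-y_i)$ and $(x_i,-y_j)$, with determinant $u_i-u_j$. This has two
consequences. First, the orbits of diagonal pairs fill an open set, so an
invariant polynomial is determined by its diagonal restriction. Second, by
equivariance, $\partial G/\partial F$ maps these two vectors to the
corresponding vectors at $(x',y')$. It therefore preserves each of the six
planes $(x_{ij},y_{ij})$, and its determinant on that plane is
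$(x_i'y_i'-x_j'y_j')/(u_i-u_j)$.

These six determinants and that of the diagonal block are polynomials in
$x_i,y_i$. Their product is 1 by eq.(\ref{hess}), so each equals its value 1 at
the origin. Writing $\ell$ also for the diagonal restriction, we obtain
\begin{equation}
E_1=E_2=E_3=E_4,\qquad
E_i\equiv\frac{\partial\ell}{\partial x_i}\frac{\partial\ell}{\partial y_i}-u_i .
\label{E}
\end{equation}

Split $\ell$ into components of fixed degree in $x$ and in $y$. Invariance under
the diagonal subgroup requires that in every monomial the exponents of $x_i$ and
$y_i$ differ by a number independent of $i$. Using also the signed permutation
matrices, we see that each component has the form
\begin{equation}
P=X^nf(u)\quad\mbox{or}\quad P=Y^nf(u),\qquad n\geq0,\label{P}
\end{equation}
with $f$ homogeneous and symmetric. We claim that, for $f$ symmetric in
$u_1,\dots,u_4$ or in $u_1,u_2,u_3$,
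\begin{equation}
\frac{\partial P}{\partial x_1}\frac{\partial P}{\partial y_1}
=\frac{\partial P}{\partial x_2}\frac{\partial P}{\partial y_2}
\quad\Longrightarrow\quad f\mbox{ is constant}.\label{claim}
\end{equation}

With $f_i=\partial f/\partial u_i$, the hypothesis reads
$(nf+u_1f_1)f_1=(nf+u_2f_2)f_2$. Suppose $f$ is not constant. Keep its part of
highest degree $h\geq1$ in $(u_1,u_2)$ and give generic values to the other
variables. The resulting binary form, again called $f$, satisfies the same
equation. The ratio $\theta=u_1f_1/f$ is a rational function of $z=u_1/u_2$, and
$u_2f_2/f=h-\theta$. Therefore
\begin{equation}
\theta(\theta+n)=z\,(h-\theta)(h+n-\theta).
\end{equation}
The sets $\{0,-n\}$ and $\{h,h+n\}$ are disjoint. Hence $\theta$ is not
constant, and $z$ is a rational function of $\theta$ of degree exactly two.
Degrees of rational functions multiply under composition, so $1=2\deg\theta$.
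This contradiction proves eq.(\ref{claim}).

Suppose first that $\ell$ contains no pure power of $Y$. Order its components by
their degree in $y$, breaking ties by the degree in $x$, and let $P$ be the
highest. As $\sum_iu_i$ is a component, $P$ has positive degree in $y$. It is
not a pure power of $Y$, so its factor $f$ is not constant. If $P$ were higher
than $\sum_iu_i$, the highest component of $E_1=E_2$ would be the hypothesis of
eq.(\ref{claim}), a contradiction. Hence $P=\sum_iu_i$. By eq.(\ref{P}) all lower
components are pure powers of $X$, and
\begin{equation}
\ell=\sum_iu_i+Q(X)
\end{equation}
for some polynomial $Q$.

Suppose next that the pure powers of $Y$ in $\ell$ add up to $Q(Y)\neq0$. The
equation $E_1=E_2$ can be restricted to $x_4=0$, where all components have the
form $Y^nf(u_1,u_2,u_3)$. This time order them first by the degree in $x$. The
highest has positive degree in $x$, hence a non-constant $f$, and as before it
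must be $u_1+u_2+u_3$. The lower ones are pure powers of $Y$. Thus
$\ell-\sum_iu_i-Q(Y)$ vanishes at $x_4=0$. If this difference is not zero, write
it as $x_4^sM$, with $s\geq1$ and $M$ not divisible by $x_4$. Modulo $x_4^s$ one
finds
\begin{equation}
E_1\equiv YQ'(Y),\qquad
E_4\equiv YQ'(Y)+s\,x_4^{s-1}M\,y_1y_2y_3\,Q'(Y),
\end{equation}
which contradicts eq.(\ref{E}). Hence $\ell=\sum_iu_i+Q(Y)$.

The variables $X$ and $Y$ are the restrictions of $\det x$ and $\det y$, which
are proportional to the quartic invariants $T^\pm_{\mu\nu}T^{\pm\mu\nu}$.
Conversely, an interaction depending on only one of $F^\pm$ satisfies
eq.(\ref{same}) and is self-dual. Consequently, {\em in $D=6$ the following four
properties of a Lorentz invariant polynomial interaction are equivalent: the
action is self-dual; the dual Lagrangian is a polynomial; the Hessian determinant
of the Lagrangian is constant; $V$ is a polynomial in $T^-_{\mu\nu}T^{-\mu\nu}$
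alone or in $T^+_{\mu\nu}T^{+\mu\nu}$ alone.}

\section{Self-duality of polynomial p-form actions in D=2(p+1)}
The interactions just found violate parity, and this feature is general. A
parity invariant $V$ is a real combination of complete contractions with the
metric. It is therefore real on Euclidean forms, where eq.(\ref{hess}) still
holds as a polynomial identity. There the Hessian of $\ell$ is definite at the
origin and nowhere degenerate, so $\ell$ or $-\ell$ is convex. By the
J\"orgens-Calabi-Pogorelov theorem [18], a smooth convex function on
$\mathbb R^N$ with constant positive Hessian determinant is quadratic. (It was
applied to the Hessian conjecture by de Bondt [14].) Hence {\em a parity
invariant self-dual polynomial action is free.}

The dependence on a single chiral half is not general. Put $m=p+1=D/2$ and
$y=F^-$. For every odd $m\geq15$ we shall construct a non-zero real polynomial
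Lorentz covariant map $v$ from anti-self-dual forms to anti-self-dual forms with
\begin{equation}
v(y+tv(y))=v(y)\quad\mbox{for all }t.\label{qt}
\end{equation}
The idea is to build a frame out of $y$, and then to find a direction in which
$y$ can move without changing that frame.

We start from a cubic covariant. Let
$\hat y=\frac1{m!}y_{\mu_1\cdots\mu_m}\gamma^{\mu_1}\cdots\gamma^{\mu_m}$ in the
real Clifford algebra, let $\tr$ denote the scalar part, and define
\begin{equation}
w_{\mu\nu\rho}(y)=\tr(\hat y\gamma_\mu\hat y\gamma_\nu\hat y\gamma_\rho).
\end{equation}
The trace is cyclic and invariant under reversal of all products, which
multiplies $\hat y$ by $\eta=(-1)^{p/2}$. So $w$ is totally symmetric for
$\eta=1$ and totally antisymmetric for $\eta=-1$. We write $w(y,y',y'')$ for the
symmetric trilinear map with $w(y,y,y)=w(y)$.

Complexify and choose an oriented orthonormal basis $e_1,\dots,e_D$, with
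$\gamma_\mu^2=1$. For a set $I$ of $m$ indices let $\varepsilon_I$ be the
anti-self-dual part of $\bigwedge_{\mu\in I}e_\mu$. Then
$\hat\varepsilon_I=\gamma_I\Pi$, where $\gamma_I$ is the ordered product and
$\Pi$ is a chirality projector. Since $\Pi$ commutes with even elements,
\begin{equation}
\tr(\hat\varepsilon_I\gamma_\mu\hat\varepsilon_J\gamma_\nu
\hat\varepsilon_K\gamma_\rho)
=-(-1)^{J_\mu+K_\mu+K_\nu}
\tr\big((1-\Pi)\gamma_I\gamma_J\gamma_K\gamma_\mu\gamma_\nu\gamma_\rho\big),
\label{trace}
\end{equation}
where $J_\mu=1$ if $\mu\in J$ and $J_\mu=0$ otherwise. Denoting the symmetric
difference of sets by $\sd$, we obtain the selection rule
\begin{equation}
w(\varepsilon_I,\varepsilon_J,\varepsilon_K)=0\quad\mbox{if}\quad
3<|I\sd J\sd K|<D-3.\label{sel}
\end{equation}
As $|K|=m\geq15$, this implies
\begin{equation}
w(\varepsilon_I,\varepsilon_J,\,\cdot\,)=0\quad\mbox{if}\quad|I\sd J|\leq10.
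\label{near}
\end{equation}

We also need some non-zero values. Let $|I\sd J|=m-1$. Call a triple
$\Sigma=\{\mu,\nu,\rho\}$ {\em adapted} to $(I,J)$ if $\mu\in I\sd J$,
$\nu\notin I\cup J$ and $\rho\in I\cap J$. Then $K=I\sd J\sd\Sigma$ has $m$
elements, and the trace on the right of eq.(\ref{trace}) is $\pm\frac12$. By
symmetry we may take $\mu\in I$. The pair $(J_\sigma,K_\sigma)$ then equals
$(0,0)$, $(0,1)$, $(1,1)$ for $\sigma=\mu,\nu,\rho$.

By cyclicity and reversal, $6w_{\mu\nu\rho}(\varepsilon_I,\varepsilon_J,
\varepsilon_K)$ is the sum of eq.(\ref{trace}) over the orderings of
$\mu,\nu,\rho$, with weight $\eta$ for the odd ones. The factor
$(-1)^{J_\mu+K_\mu+K_\nu}$ is $-,+,+$ for the orderings $\mu\nu\rho$,
$\nu\rho\mu$, $\rho\mu\nu$. It is $-$ for each odd ordering, and these get one
more sign from reordering the gamma matrices. The sum is therefore
$\pm\frac12(1+3\eta)\neq0$. Hence
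\begin{equation}
w(\varepsilon_I,\varepsilon_J,\varepsilon_K)=c\,e_\Sigma,\qquad c\neq0,
\label{nonzero}
\end{equation}
where $e_\Sigma$ is the symmetrized or antisymmetrized product of
$e_\mu,e_\nu,e_\rho$.

Next we show that a generic $w(y)$ determines a frame. Write $m=2r-1$, so that
$r\geq8$, and name the $D$ indices $a_0,\dots,a_{2r-3}$, $b_0,\dots,b_{r-1}$,
$c_0,\dots,c_{r-1}$. Let $I$ consist of all $b_i$ and the $a_l$ with $l-r$ even.
Let $J$ consist of all $b_i$ and the $a_l$ with $l-r$ odd. Obtain $J'$ from $J$
by adding $a_r,a_{r+2},c_1,c_2$ and removing $a_{r-1},a_{r+3},b_1,b_2$. Then
$|I\sd J|=|I\sd J'|=m-1$ and $|J\sd J'|=8$. The triples
\begin{equation}
\{a_{i+j},b_i,c_j\},\qquad0\leq i,j\leq r-1,\quad i+j\leq2r-3,\label{t1}
\end{equation}
are adapted to $(I,J)$, and the triples
\begin{equation}
\{a_r,a_{r+1},c_0\},\qquad\{a_{r+2},a_{r+4},c_0\},\qquad\{a_{r+3},a_{r+5},b_0\}
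\label{t2}
\end{equation}
are adapted to $(I,J')$. Let $w_*=\sum t_\Sigma e_\Sigma$, summed over all these
triples with generic real coefficients.

The tensor $w_*$ is a limit of values of $w$. To see this, put
$y_0=\varepsilon_I+\varepsilon_J+\varepsilon_{J'}$. By eq.(\ref{near}),
$w(y_0)=0$ and
$w(y_0,y_0,\cdot)=2w(\varepsilon_I,\varepsilon_J+\varepsilon_{J'},\cdot)$. If
$\Sigma$ is adapted to $(I,J)$ and $K=I\sd J\sd\Sigma$, then
$I\sd J'\sd K=J\sd J'\sd\Sigma$ has between 5 and 11 elements. By
eqs.(\ref{sel}) and (\ref{nonzero}), $w(y_0,y_0,\varepsilon_K)$ is a non-zero
multiple of $e_\Sigma$. The same holds with $J$ and $J'$ exchanged. So there is
a form $y_1$ with $3w(y_0,y_0,y_1)=w_*$, and
\begin{equation}
\lim_{s\to\infty}w(sy_0+s^{-2}y_1)=w_* .\label{limit}
\end{equation}

Moreover, $w_*$ has trivial stabilizer in the compact group $SO(D)$. Any two of
the triples share at most one index. Hence the matrix
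$\sum_{\rho,\sigma}w_{*\mu\rho\sigma}w_{*\nu\rho\sigma}$ is diagonal, with
entries proportional to $\sum_{\Sigma\ni\mu}t_\Sigma^2$. Every index except
$a_0$ lies in at least two triples, so no two indices lie in the same set of
triples, and the entries are distinct. An element of the stabilizer is therefore
diagonal. Its signs $\alpha_l,\beta_i,\chi_j$ at $a_l,b_i,c_j$ have product 1 on
each triple. By eq.(\ref{t1}), $\beta_i\chi_j$ depends only on $i+j$, so that
for one sign $\tau$
\begin{equation}
\beta_i=\beta_0\tau^i,\qquad\chi_j=\chi_0\tau^j,\qquad
\alpha_l=\beta_0\chi_0\tau^l .
\end{equation}
The triples in eq.(\ref{t2}) then give $\tau\chi_0=1$, $\chi_0=1$ and
$\beta_0=1$, and all signs are 1.

It follows that $gw_*\mapsto ge_A$, $A=1,\dots,D$, are well-defined continuous
equivariant maps on the compact orbit of $w_*$. Approximate them uniformly by
polynomials and average over $SO(D)$. This gives polynomial covariant vectors
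$z_A(w)$ with $z_A(w_*)$ as close to $e_A$ as we wish. Let $\cal N$ be the family
of $m$-element subsets of $\{1,\dots,D\}$ that contain $\{1,\dots,m-5\}$, and
define
\begin{equation}
n_N(w)=\Big(\bigwedge_{A\in N}z_A(w)\Big)^{-},\qquad N\in{\cal N}.
\end{equation}
No two members of $\cal N$ are complementary, so the $\varepsilon_N$ are linearly
independent. By eq.(\ref{limit}) there is a $y$ such that, at $w=w(y)$, the $z_A$
form a basis and the $n_N$ are linearly independent.

These two conditions amount to the non-vanishing of polynomials in $y$ and in
the coefficients of the $z_A$. The covariants of bounded degree form a
finite-dimensional space spanned by real Lorentz covariants. We can therefore
take the $z_A$ to be real Lorentz covariants, and both conditions hold for
generic real $y$ in Minkowski space. In addition,
\begin{equation}
w(n_N,n_{N'},\,\cdot\,)=0\quad\mbox{for all }N,N'\in{\cal N}.\label{flat}
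\end{equation}
When $z_1,\dots,z_{m-5}$ have non-zero Gram determinant, this is eq.(\ref{near})
in an orthonormal basis whose first $m-5$ vectors have the same span. It extends
to arbitrary vectors $z_A$ by continuity.

The last step is a covariant version of the determinantal construction of Gordan
and Noether [17]. Consider the matrix
\begin{equation}
R_{ABC,N}(y)=z_A^\mu z_B^\nu z_C^\rho\,w_{\mu\nu\rho}(y,y,n_N),
\qquad A\leq B\leq C,
\end{equation}
with $z_A$ and $n_N$ evaluated at $w(y)$. Its entries are Lorentz invariant
polynomials. The ratio of the number of columns to the number of rows is
\begin{equation}
\binom{m+5}{5}\Big/\binom{2m+2}{3}
=\frac{(m+2)(m+3)(m+4)(m+5)}{80\,m(2m+1)},
\end{equation}
which equals $15504/4960$ at $m=15$ and increases from there. By Cramer's rule,
applied to a largest minor that does not vanish identically, $R$ has a non-zero
null vector $\kappa_N$ whose components are polynomials in the entries of $R$.
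Set
\begin{equation}
v(y)=\sum_{N\in\cal N}\kappa_N\,n_N .
\end{equation}
This is a non-zero real polynomial covariant. Since the $z_A$ are generically a
basis, $w(y,y,v)=0$. Together with eq.(\ref{flat}) this gives $w(y+tv)=w(y)$, so
the $z_A$ and $n_N$ are unchanged under $y\to y+tv$. Using eq.(\ref{flat}) again,
we get $w(y+tv,y+tv,n_N)=w(y,y,n_N)$. Thus $R$ and $\kappa$ are unchanged too,
and eq.(\ref{qt}) is proved.

Finally, put
\begin{equation}
V=\varphi^2,\qquad\varphi=\la F^+,v(F^-)\ra.\label{exotic}
\end{equation}
We have $(\nabla\varphi)^-=v$, so eq.(\ref{qt}) gives
$\la\nabla\varphi,\nabla\varphi\ra=2\la F^+,\partial_vv\ra=0$. Then $\tilde V=V$
by eq.(\ref{same}). Because $V$ is even in $F^+$, also $V(G)=V(-{*G})$.
Consequently, {\em in every dimension $D=2(p+1)\geq30$ with p even,
eq.(\ref{exotic}) is a real Lorentz invariant polynomial interaction which
depends on both $F^+$ and $F^-$ and gives a self-dual action.}

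\section{Conclusion}
We have turned the self-duality of Siegel's action into a necessary and
sufficient condition. Among chiral {\em p}-form actions with Lagrange multipliers
and homogeneous constraints, the self-dual ones are exactly those whose
constraints do not contain $F^+$. In $D=6$ the dependence on one chiral half
follows, with no constraint imposed, from polynomiality, Lorentz invariance and
self-duality. For $D\geq30$ it does not. We close with three remarks on the scope
of these results.

(i) Ref.[7] proposes that its treatment applies to all chiral {\em p}-form
actions with Lagrange multipliers. Section 2 gives the range in which it leads to
self-duality for homogeneous constraints, and eq.(\ref{counter}) lies outside
that range. Self-duality is thus an off-shell property, which can distinguish
actions with equivalent field equations.

(ii) The actions of sections 3 and 4 have no multipliers and propagate both
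chiralities. We have not decided whether the six-dimensional rigidity holds in
$D=10,14,18,22$ and $26$, and we do not claim that the bound 30 is optimal.

(iii) All statements are classical and concern the topologically trivial sector.
Flux sectors, and the quantum anomaly of Siegel's gauge symmetry, require a
separate analysis.

\end{document}
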